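\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,theorem}

\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{kor}{Corollary}[section]
{\theorembodyfont{\rmfamily}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{bem}{Remark}[section]
\newtheorem{beisp}{Example}[section]}

\newcommand{\bew}{\noindent\textbf{Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ot}{\otimes}
\newcommand{\nach}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\title{Small Free Complexes with Nonzero Euler Characteristic}
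\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over a regular local ring of dimension $d$ in which $2$ is invertible,
Walker proved that a free resolution of a nonzero module of finite length
has total rank at least $2^d$. His proof rests on the nonvanishing of the
Euler characteristic, and the complexes of smaller rank found by Iyengar
and Walker have Euler characteristic zero. We show that a nonzero Euler
characteristic does not imply the bound, even up to a constant factor.
For every $\eps>0$, every regular local ring of large dimension $d$ and of
zero or large residue characteristic carries a free complex of length at
most $d+1$, with homology of finite length, Euler characteristic $1$ and
total rank less than $\eps\,2^d$. Without the condition on the length, the
rank can be made less than $\gamma^d$ for a constant $\gamma<2$.
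\end{abstract}

\tableofcontents

\section*{Introduction}

The word ``small'' in the title means ``smaller than the Koszul complex''.
Let $R$ be a regular local ring of dimension $d$, and let $F$ be a bounded
complex of finitely generated free $R$-modules with nonzero homology of
finite length. Set
$$\rank F:=\sum_i\rank F_i,\qquad h(F):=\sum_i\ell(H_iF),\qquad
\chi(F):=\sum_i(-1)^i\ell(H_iF).$$
The Koszul complex of a system of parameters has rank $2^d$. The total
rank conjecture \cite{AB} says that a resolution cannot be smaller. Its
generalized form, an algebraic counterpart of the conjectures of Halperin
and Carlsson on free actions, says the same for every $F$ (see \cite{ABI}).

When $2$ is invertible in $R$, Walker \cite{Wal} proved the conjecture for
resolutions. His argument computes the second Adams operation on the class
of $F$ in $K$-theory, and for an arbitrary $F$ it yields
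\begin{equation}\label{walker}
\rank F\;\geq\;2^d\cdot\frac{|\chi(F)|}{h(F)}.
\end{equation}
In characteristic $2$, VandeBogert and Walker \cite{VW} proved the bound
$2^d$ for sufficiently short complexes, and VandeBogert \cite{Van} recently
proved it for all complexes. In residue characteristic different from $2$
the generalized form is false for $d\geq 8$, by Iyengar and Walker
\cite{IW}. Their examples are mapping cones of an endomorphism of even
degree of the Koszul complex. Such a cone has Euler characteristic zero,
and so has every tensor product in which it occurs.

This leaves open whether $\rank F\geq 2^d$ holds as soon as
$\chi(F)\neq 0$, i.e. as soon as the class of $F$ in the Grothendieck group
with supports is nonzero. Inequality (\ref{walker}) does not decide this,
since $h(F)$ may be large. We do not know a place where the question is
stated as a conjecture, and we know no earlier example with
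$\chi(F)\neq 0$ and $\rank F<2^d$. Our main result answers it in the
negative:\medskip

\noindent\emph{For every integer $c\neq 0$ and every $\eps>0$ there are
numbers $d_0$ and $p_0$ with the following property. If $R$ is regular
local of dimension $d\geq d_0$, with residue characteristic zero or greater
than $p_0$, then there is a free complex
$0\to F_{d+1}\to\cdots\to F_0\to 0$ whose homology has finite length and
lies in degrees $0$ and $1$, such that}
\begin{equation}\label{main}
\chi(F)=c\qquad\text{and}\qquad\rank F<\eps\,2^d.
\end{equation}
The length $d+1$ is the least possible, since a complex of length $d$ with
homology of finite length is a resolution. Characteristic $2$ has to be
excluded by \cite{Van}.

We obtain two further statements. The first is that, for longer complexes,
one can have $\chi(F)=1$ and $\rank F<\gamma^d$ with a constant $\gamma<2$.
The second is a graded version. It shows that Halperin's toral rank
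conjecture cannot be deduced from the module structure of the equivariant
cochains alone, even for actions whose orbit space has nonzero Euler
characteristic. We do not settle Halperin's conjecture itself. We also
leave open the small odd characteristics, and we do not estimate $d_0$.
\medskip

The proof starts from $2$-periodic complexes, among which small examples
with nonzero Euler characteristic are easy to find. It has three steps.
First, we modify a periodic complex, without changing its homotopy type,
so that it degenerates to a bounded complex with homology of finite
length. Second, we replace the parameter of this degeneration by a
Lefschetz operator in many new variables. This operator is zero on
homology, but almost invertible modulo the maximal ideal. So the resulting
complex has the homology of the special fibre and, approximately, the rank
of the general fibre. Third, we use the same substitution to move the
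homology into two adjacent degrees.

The Lefschetz operator on the Koszul complex is taken from Iyengar and
Walker \cite{IW}. That differential modules can have rank less than $2^d$
is known, see \cite{ABI} and \cite{BE}, and we claim no novelty for
example~\ref{seed}. In the first step we have to pass to a longer period.
This is modelled on Farrell's observation \cite{Far} that transfers of high
degree kill classes in Nil groups, but we give a direct construction and
use no $K$-theory.\medskip

The sections are arranged as follows. Section~\ref{one} introduces finite
and periodic complexes over polynomial rings and recalls the Lefschetz
operator. In section~\ref{two} we define perturbed complexes and prove the
substitution theorem. In \ref{closing} and \ref{short} we construct the two
perturbed complexes that we need, and in \ref{mainsub} we prove the main
result for polynomial rings over $\QQ$. In section~\ref{four} it is carried
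over to local rings and to differential graded modules.\medskip

\noindent\textbf{Conventions:}
We set $S_n:=\QQ[x_1,\ldots,x_n]$ and $\m:=(x_1,\ldots,x_n)$. A bar denotes
reduction modulo $\m$. Unadorned tensor products and dimensions are taken
over $\QQ$. An $S_n$-module is called \textbf{punctual} if it is finitely
generated and killed by a power of $\m$. Free modules have finite rank.
By the syzygy theorem, every finitely generated $S_n$-module has a free
resolution of length at most $n$. Complexes are graded homologically. The
shift $P[i]$ has components $P[i]_j=P_{j-i}$ and differential $(-1)^id$.
The derived category of $S_n$ is denoted by $D$.

\section{Finite and periodic complexes}\label{one}

\subsection{About finite complexes}

\begin{defi}
A \textbf{finite complex} over $S_n$ is a bounded complex $P$ of free
$S_n$-modules with punctual homology. We set
$$\chi(P):=\sum_i(-1)^i\dim H_i(P),\qquad
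\delta(P):=2^{-n}\sum_i\dim H_i(\bar P),$$
and call $\delta(P)$ the \textbf{density} of $P$.
\end{defi}

After localization at $\m$, the complex $P$ is the direct sum of a
contractible complex and a minimal complex of rank $\delta(P)\,2^n$.

\begin{bem}\label{kunneth}
If $P$ and $P'$ are finite complexes over $S_n$ and $S_{n'}$, then
$P\ot P'$ is a finite complex over $S_{n+n'}$. By the K\"unneth formula,
$\chi$ and $\delta$ are multiplicative. If $P'$ is the Koszul complex of
the variables of $S_{n'}$, then $P\ot P'$ has the same density as $P$, and
its homology has the same dimension in each degree.
\end{bem}

\subsection{About periodic complexes}

\begin{defi}
A \textbf{periodic complex} over $S_n$ is a complex $F=(F_i,d_i)_{i\in\ZZ}$
of free $S_n$-modules with punctual homology modules, such that
$F_{i+2}=F_i$ and $d_{i+2}=d_i$. We set
$$\rho(F):=\rank F_0+\rank F_1,\qquad\chi(F):=\dim H_0(F)-\dim H_1(F).$$
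\end{defi}

A periodic complex is the same thing as a $\ZZ/2$-graded one. Tensor
products of periodic complexes are formed in this sense.

\begin{beisp}\label{seed}
Consider the vector $x=(x_1,x_2,x_3)\in(S_3)^3$. Set $F_0=F_1=(S_3)^3$ and
$$d_0(v):=x\times v,\qquad d_1(v):=(x\cdot v)\,x,$$
with the usual vector product and scalar product. Both composites are
zero. The exactness of the Koszul complex says that $\ker d_0=S_3\,x$, and
that $\im d_0$ consists of the $v$ with $x\cdot v=0$. Moreover
$\im d_1=\m x$. Hence $H_0(F)=\QQ$ and $H_1(F)=0$. By the K\"unneth
formula, $F^{\ot j}$ is a periodic complex over $S_{3j}$ with
$$\rho(F^{\ot j})=6^j\qquad\text{and}\qquad\chi(F^{\ot j})=1.$$
\end{beisp}

\subsection{The Lefschetz operator}\label{lefsub}

Fix $e\geq 1$. Let $\Lambda$ be the exterior algebra over $\QQ$ on
generators $\xi_1,\ldots,\xi_{2e}$ of degree $1$, and let $\iota_i$ be the
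contraction $\partial/\partial\xi_i$. The Koszul complex of new variables
$y_1,\ldots,y_{2e}$ is $K=\QQ[y]\ot\Lambda$, with $d_K=\sum y_i\iota_i$. Set
$$\theta:=\sum_{i=1}^e\iota_i\,\iota_{e+i}.$$
This is a nilpotent operator of degree $-2$ on $\Lambda$ and on $K$. It
commutes with $d_K$, since the $\iota_i$ anticommute.

\begin{lemma}\label{lef}
For $a\geq 0$, the kernel of $\theta^a$ on $\Lambda$ has dimension at most
$a\binom{2e+1}{e}$.
\end{lemma}
\bew
Up to sign, $\theta$ and the multiplication by $\sum\xi_i\xi_{e+i}$ are
the lowering and raising operators of the usual action of
$\mathfrak{sl}_2$ on $\Lambda$, in which $\Lambda^i$ has weight $i-e$. So
$\dim\ker\theta$ is the number of irreducible summands of $\Lambda$. Each
summand meets the sum of the weight spaces for $0$ and $-1$ in a line.
Hence
$$\dim\ker\theta=\binom{2e}{e}+\binom{2e}{e-1}=\binom{2e+1}{e}.$$
Finally, $\dim\ker\theta^a\leq a\dim\ker\theta$.
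\qed

Note that $\dim\Lambda=4^e$, and that $\binom{2e+1}{e}/4^e$ tends to zero
as $e\to\infty$.

\section{Perturbed complexes}\label{two}

\subsection{The leading complex}

\begin{defi}
A \textbf{perturbed complex} over $S_n$ is a finite direct sum
$L=\bigoplus L_i$ of free $S_n$-modules, together with an $S_n$-linear
endomorphism $\partial=\partial_0+\partial_1+\partial_2+\cdots$ such that
\begin{enumerate}
\item[(i)] $\partial_j$ has degree $2j-1$ for each $j\geq 0$,
\item[(ii)] $\partial^2=0$,
\item[(iii)] $(L,\partial_0)$ is a finite complex.
\end{enumerate}
We call $(L,\partial_0)$ the \textbf{leading complex}. The
\textbf{density} of $(L,\partial)$ is
$$\delta(L,\partial):=2^{-n}\dim(\ker\bar\partial/\im\bar\partial)
=2^{-n}(\dim\bar L-2\rank\bar\partial).$$
\end{defi}

Separating degrees, we see that (ii) is equivalent to
\begin{equation}\label{mc}
\sum_{i+j=s}\partial_i\partial_j=0\qquad\text{for all }s\geq 0.
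\end{equation}
In particular, $\partial_0^2=0$ is automatic. So $\sum t^j\partial_j$ is a
family of differentials, with the leading complex as its fibre at $t=0$.
The density of $(L,\partial)$ can be much smaller than that of the leading
complex. Direct sums and shifts of perturbed complexes are defined as for
complexes.

\subsection{The substitution theorem}

\begin{satz}\label{subst}
Let $(L,\partial)$ be a perturbed complex over $S_n$ and let $\eta>0$. For
all large $e$ there is a finite complex $P$ over $S_{n+2e}$ with
$$\dim H_i(P)=\dim H_i(L,\partial_0)\ \text{ for all }i,\qquad
\delta(P)<\delta(L,\partial)+\eta.$$
\end{satz}
\bew
With the notation of \ref{lefsub}, set $P:=L\ot K$ and
$$d_P(l\ot\kappa):=\sum_{j\geq 0}\partial_jl\ot\theta^j\kappa
+(-1)^{\deg l}\,l\ot d_K\kappa.$$
Each term has degree $-1$. We have $d_P^2=0$ by (\ref{mc}), because the
$\partial_j$ have odd degree and $\theta$ commutes with $d_K$.

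\textbf{First step:} We compute the homology. The submodules
$L\ot K_{\leq q}$ form a finite filtration of $P$ by subcomplexes. The
terms of $d_P$ with $j\geq 1$ lower $q$ by at least two. Hence the spectral
sequence has $E^1=H(L,\partial_0)\ot K$, with differential $\pm1\ot d_K$.
So $E^2$ is concentrated in $q=0$, where it is $H(L,\partial_0)$, with the
$y_i$ acting as zero. It follows that $P$ is a finite complex with the
required homology.

\textbf{Second step:} We estimate the density. Set
$\Phi(t):=\sum t^j\bar\partial_j$. This is a square matrix over $\QQ[t]$
which does not depend on $e$. The differential of $\bar P=\bar L\ot\Lambda$
is $\Phi(\theta)$. Write the nonzero entries of the Smith normal form of
$\Phi$ as $t^{a_i}u_i(t)$ with $u_i(0)\neq 0$, for $i=1,\ldots,s$. Then
$s\geq\rank\Phi(1)=\rank\bar\partial$.

Invertible matrices over $\QQ[t]$ stay invertible when we substitute
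$\theta$ for $t$. The $u_i(\theta)$ are invertible as well, since $\theta$
is nilpotent. With $A:=\sum a_i$, lemma~\ref{lef} gives
$$\rank\Phi(\theta)=\sum_{i=1}^s\rank\theta^{a_i}
\geq 4^e\rank\bar\partial-A\binom{2e+1}{e}.$$
Consequently
$$\delta(P)=\frac{4^e\dim\bar L-2\rank\Phi(\theta)}{2^n\,4^e}
\leq\delta(L,\partial)+\frac{2A}{2^n}\cdot\binom{2e+1}{e}4^{-e}.$$
The last term tends to zero as $e\to\infty$.
\qed

\section{An existence theorem for complexes of small density}\label{three}

\subsection{From periodic to perturbed complexes}\label{closing}

Let $F$ be a periodic complex over $S_n$. A bounded piece of $F$ is in
general not a finite complex, because new homology appears at its two ends.
We will attach a complex $G$ at both ends, in such a way that the two
copies cancel each other under the perturbed differential.

Let $F_{\geq 0}$ be the complex $\cdots\to F_1\to F_0\to 0$, and set
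$C:=H_0(F_{\geq 0})=\coker d_1$.

\begin{lemma}\label{lift}
There are an integer $a\geq 0$, a free resolution $G$ of $C':=\m^aC$ of
length at most $n$, and a chain map $\phi:G\to F_{\geq 0}$ that induces the
inclusion $C'\subseteq C$ on $H_0$.
\end{lemma}
\bew
There is an exact triangle $W\to F_{\geq 0}\to C\to W[1]$ in $D$, where
each $H_i(W)$ is punctual and $H_i(W)=0$ for $i\leq 0$. The inclusion
$\m^aC\to C$ lifts to $F_{\geq 0}$ if its composite with $C\to W[1]$ is
zero. Such a lift is represented by a chain map on any free resolution of
$\m^aC$. So it is enough to show that
$$\varinjlim_a\Hom_D(\m^aC,W[1])=0.$$
Since $\m^aC$ has projective dimension at most $n$, these groups do not
change when we replace $W$ by its truncation $\tau_{\leq n}W$. By induction
on the number of nonzero homology modules, it remains to show that
$\varinjlim_a\Ext^i(\m^aC,H)=0$ for all $i$ and all punctual $H$.

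Let $J^\bullet$ be the minimal injective resolution of $H$. Every element
of $J^i$ is killed by a power of $\m$. Since $\m^aC$ is finitely generated,
every homomorphism $\m^aC\to J^i$ vanishes on $\m^{b}C$ for large $b$.
Hence $\varinjlim_a\Hom(\m^aC,J^\bullet)=0$, which proves the claim.
\qed

\begin{prop}\label{close}
For each integer $N\geq 2$ with $2N>n$, there is a perturbed complex
$(L^{(N)},\partial)$ over $S_n$, concentrated in nonnegative degrees, with
$$\chi(L^{(N)},\partial_0)=N\chi(F)\qquad\text{and}\qquad
\delta(L^{(N)},\partial)\leq 2^{-n}N\rho(F).$$
\end{prop}
\bew
Set $m:=2N$, and let $(T,d)$ be the complex
$0\to F_{m-1}\to\cdots\to F_0\to 0$. Let $\sigma:T\to T$ be the map which
is $d_0:F_0\to F_{-1}=F_{m-1}$ on $F_0$ and zero on the other components.
It has degree $m-1$, and
\begin{equation}\label{sigma}
d\sigma=\sigma d=\sigma^2=0.
\end{equation}
Choose $G$ and $\phi$ as in lemma~\ref{lift}. Since $n\leq m-1$, we may
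regard $\phi$ as a chain map $G\to T$. Set
$$L=L^{(N)}:=T\oplus G[1]\oplus G[m]$$
and $\partial:=\partial_0+\partial_N$, where for $f\in T$ and $g,g'\in G$
\begin{align*}
\partial_0(f,g,g')&:=(df+\phi g+\sigma\phi g',\;-dg,\;dg'),\\
\partial_N(f,g,g')&:=(\sigma f,\;0,\;-g).
\end{align*}
These maps have degrees $-1$ and $m-1=2N-1$.

\textbf{First step:} We check that $\partial^2=0$. The first component of
$\partial^2(f,g,g')$ is
$$(d+\sigma)\big((d+\sigma)f+\phi g+\sigma\phi g'\big)-\phi dg
+\sigma\phi(dg'-g).$$
It vanishes by (\ref{sigma}) and $d\phi=\phi d$. The second component is
$d^2g=0$, and the third is $d(dg'-g)+dg=0$.

\textbf{Second step:} We estimate the density. The summand $T$ is stable
under $\partial$. On $L/T$ the induced map is $(g,g')\mapsto(-dg,dg'-g)$,
and $(g,g')\mapsto(-g',0)$ is a contracting homotopy for it. This remains
true modulo $\m$. So $(\bar L,\bar\partial)$ and $(\bar T,\bar\partial)$
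have the same homology, whose dimension is at most $\rank T=N\rho(F)$.

\textbf{Third step:} We compute the homology of the leading complex. It
has the subcomplex $(T,d)$, with quotient $G[1]\oplus G[m]$. Set
$Z:=\ker d_{-1}$. The homology of $T$ is $C$ in degree $0$, it is $H_i(F)$
in the degrees $1\leq i\leq m-2$, and it is $Z$ in degree $m-1$. The
homology of the quotient is $C'$ in the degrees $1$ and $m$.

Let $\psi:C\to Z$ be the map induced by $d_0$. Its kernel is $H_0(F)$ and
its cokernel is $H_{-1}(F)=H_1(F)$. The two connecting homomorphisms are
the inclusion $C'\to C$ and the restriction $\psi':=\psi|_{C'}$. Hence
$$H_i(L,\partial_0)=\begin{cases}
C/C'& i=0,\\ H_i(F)&1\leq i\leq m-2,\\
\coker\psi'&i=m-1,\\ \ker\psi'&i=m,\end{cases}$$
and the other homology modules are zero. There is an exact sequence
$$0\nach\ker\psi'\nach H_0(F)\nach C/C'\nach\coker\psi'\nach H_1(F)\nach 0.$$
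Since $C/C'$ is punctual, it shows that $(L,\partial_0)$ is a finite
complex. It also shows that the degrees $0$, $m-1$ and $m$ together
contribute $\chi(F)$ to the Euler characteristic. The degrees
$1,\ldots,m-2$ contribute $(N-1)\chi(F)$.
\qed

\subsection{Shortening a finite complex}\label{short}

\begin{prop}\label{shorten}
Let $P$ be a finite complex over $S_n$ with homology in the degrees
$0,\ldots,a$, where $a\geq 2$. Then there is a perturbed complex
$(L,\partial)$ over $S_n$ with
$$\chi(L,\partial_0)=\chi(P)\qquad\text{and}\qquad
\delta(L,\partial)=\delta(P),$$
whose leading complex has homology in the degrees $0,\ldots,a-1$.
\end{prop}
\bew
Let $J$ be the injective hull of $H_a(P)$. The inclusion $H_a(P)\to J$
extends to a map $P_a/dP_{a+1}\to J$. The image $Y$ of this map is finitely
generated, hence punctual. We get a chain map $P\to Y[a]$ which is
injective on $H_a$. Let $G\to Y[a]$ be a bounded free resolution, and lift
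the map to a chain map $u:P\to G$.

Set $L:=P\oplus G[-1]\oplus G[-2]$ and $\partial:=\partial_0+\partial_1$,
where
$$\partial_0(f,g,g'):=(df,\;uf-dg,\;dg'),\qquad
\partial_1(f,g,g'):=(0,\;g',\;0).$$
These maps have degrees $-1$ and $1$. The outer components of
$\partial^2(f,g,g')$ are clearly zero, and the middle one is
$udf-d(uf-dg+g')+dg'=0$.

The summand $G[-1]\oplus G[-2]$ is stable under $\partial$, and
$(g,g')\mapsto(0,g)$ is a contracting homotopy on it. The quotient is $P$.
Reducing modulo $\m$, we get $\delta(L,\partial)=\delta(P)$.

The leading complex is $\cone(u)[-1]\oplus G[-2]$. It is a finite complex
with Euler characteristic $\chi(P)-\chi(G)+\chi(G)=\chi(P)$. Since $H_a(u)$
is injective, the first summand has homology only in the degrees
$0,\ldots,a-1$. The second has homology only in degree $a-2\geq 0$.
\qed

\subsection{The existence theorem}\label{mainsub}

\begin{satz}\label{exist}
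Let $c\neq 0$ be an integer and let $\eps>0$. For all large $n$ there is a
finite complex $P$ over $S_n$ with homology in degrees $0$ and $1$, such
that $\chi(P)=c$ and $\delta(P)<\eps$.
\end{satz}
\bew
Choose $j\geq 1$ with $|c|\,(3j+3)(3/4)^j<\eps$, and set
$N:=\lfloor 3j/2\rfloor+1$. We apply proposition~\ref{close} to the
periodic complex $F^{\ot j}$ of example~\ref{seed}, once with $N$ and once
with $N+1$. The perturbed complex
$$L^{(N+1)}\oplus L^{(N)}[1]$$
has a leading complex of Euler characteristic $(N+1)-N=1$. Its density is
at most
$$(2N+1)\,6^j/8^j\leq(3j+3)(3/4)^j.$$
Take the sum of $|c|$ copies, and shift it by $[1]$ if $c<0$.
Theorem~\ref{subst} then gives a finite complex with Euler characteristic
$c$, density less than $\eps$, and homology in the degrees $0,\ldots,a$ for
some $a$.

If $a\geq 2$, we apply proposition~\ref{shorten} and then
theorem~\ref{subst}, with $\eta$ so small that the density stays below
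$\eps$. This gives a complex with the same properties, in more variables,
with $a-1$ in place of $a$. After finitely many steps we have $a\leq 1$.
By remark~\ref{kunneth} we can then add any number of variables.
\qed

\section{Application to local rings and torus actions}\label{four}

\subsection{Local rings}

For a system of parameters $z=(z_1,\ldots,z_d)$ of a noetherian local ring
$R$, let $K(z)$ be the Koszul complex. By Serre's theorem, $\chi(K(z))$ is
the multiplicity $e(z;R)$, which is positive (see \cite{BH}, section 4.7).

\begin{prop}\label{base}
Let $P$ be a finite complex over $S_n$. There is an integer $M\geq 1$ with
the following property. Let $q\geq 1$, let $R$ be a noetherian local ring
of dimension $d\geq qn$ in which $M$ is invertible, and let $z$ be a system
of parameters of $R$. Then there is a bounded complex $F$ of free
$R$-modules, with homology of finite length, such that
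$$\rank F=\delta(P)^q\,2^d\qquad\text{and}\qquad\chi(F)=\chi(P)^q\,e(z;R).$$
If $q=1$ and $P$ has homology in degrees $0$ and $1$, then $F$ can be
chosen in the degrees $0,\ldots,d+1$. If moreover $R$ is Cohen--Macaulay,
then the homology of $F$ lies in degrees $0$ and $1$.
\end{prop}
\bew
For a suitable $M$, the complex $P$ comes from a bounded free complex $P_A$
over $A[x_1,\ldots,x_n]$, where $A:=\ZZ[1/M]$. The homology modules of
$P_A$ and of $P_A/(x)P_A$ are finitely generated. So, after enlarging $M$,
we may assume:
\begin{enumerate}
\item[(a)] $H_i(P_A)$ has a filtration with $\dim H_i(P)$ quotients, each
isomorphic to $A=A[x]/(x)$;
\item[(b)] the homology of $P_A/(x)P_A$ is free over $A$.
\end{enumerate}
Take the tensor product over $A$ of $q$ copies of $P_A$ and of the Koszul
complex of $d-qn$ further variables. Let $F'$ be its base change along
$A[x_1,\ldots,x_d]\to R$, $x_i\mapsto z_i$. Write $F'$ as the sum of a
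contractible complex and a minimal complex $F$.

By (a), the complex $P_A$ is, in the derived category, an iterated
extension of the complexes $A[i]$, each occurring $\dim H_i(P)$ times.
Hence $F$ is an iterated extension of shifts of $K(z)$, and their number,
counted with signs, is $\chi(P)^q$. So $F$ has homology of finite length
and the stated Euler characteristic.

Let $k$ be the residue field of $R$. The rank of $F_i$ is the dimension of
$H_i(F'\ot_Rk)$. By (b) and the K\"unneth formula, the sum of these
dimensions is $(\delta(P)2^n)^q\,2^{d-qn}$.

If $q=1$ and $P$ has homology in degrees $0$ and $1$, then only $K(z)$ and
$K(z)[1]$ occur in the extension. This gives the last two assertions.
\qed

Together with theorem~\ref{exist} we get:

\begin{satz}
For every integer $c\neq 0$ and every $\eps>0$ there are numbers $d_0$ and
$p_0$ with the following property. Let $R$ be a noetherian local ring of
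dimension $d\geq d_0$, with residue characteristic zero or greater than
$p_0$, and let $z$ be a system of parameters. Then there is a complex
$0\to F_{d+1}\to\cdots\to F_0\to 0$ of free $R$-modules, with homology of
finite length, such that
$$\chi(F)=c\cdot e(z;R)\qquad\text{and}\qquad\rank F<\eps\,2^d.$$
If $R$ is Cohen--Macaulay, the homology of $F$ lies in degrees $0$ and $1$.
\end{satz}

For a regular ring and a regular system of parameters we have $e(z;R)=1$.
This proves (\ref{main}).

\begin{kor}
There are numbers $\gamma<2$, $d_0$ and $p_0$ such that every regular local
ring of dimension $d\geq d_0$, with residue characteristic zero or greater
than $p_0$, has a bounded free complex $F$ with homology of finite length,
$\chi(F)=1$ and $\rank F<\gamma^d$.
\end{kor}
\bew
By theorem~\ref{exist} there is a finite complex $P$ over some $S_n$ with
$\chi(P)=1$ and $\delta(P)<1/2$. Proposition~\ref{base} with
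$q=\lfloor d/n\rfloor$ gives $\rank F<2^{d-q}\leq 2\cdot 2^{(1-1/n)d}$. So
any $\gamma$ strictly between $2^{1-1/n}$ and $2$ works for large $d$.
\qed

\subsection{Differential graded modules}

Let the torus of rank $d$ act almost freely on a finite complex $X$. The
rational cochains of the Borel construction can be modelled by a
DG-module $Q$ over $B:=\QQ[u_1,\ldots,u_d]$, where the $u_i$ have
cohomological degree $2$. The cohomology of $Q$ is that of the orbit space,
and the cohomology of $Q\ot^{L}_B\QQ$ is that of $X$. Halperin's conjecture
\cite{Hal} says that $\dim H^*(X;\QQ)\geq 2^d$. The next theorem shows that
the corresponding statement for arbitrary DG-modules fails also in nonzero
Euler characteristic. We do not claim that these modules come from actions.

\begin{satz}
For every $\eps>0$ there are an integer $d$ and a DG-module $Q$ over
$B=\QQ[u_1,\ldots,u_d]$, whose cohomology is finite dimensional and has
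nonzero Euler characteristic, such that
$$\dim H^*(Q\ot^L_B\QQ)<\eps\,2^d.$$
\end{satz}
\bew
Choose $j$ such that $N:=\lfloor 3j/2\rfloor+1$ satisfies $N(3/4)^j<\eps$.
Let $L^{(N)}$ be the perturbed complex that proposition~\ref{close}
associates to $E:=F^{\ot j}$, with $F$ as in example~\ref{seed}. The proof
of theorem~\ref{subst} gives a finite complex $P=L^{(N)}\ot K$ with
$\chi(P)=N$ and $\delta(P)<\eps$. We show that it can be made homogeneous.

Give each $x_i$ the weight $2$, and give the standard bases of $F_0$ and
$F_1$ the weights $0$ and $1$. Then $d_0$ and $d_1$ both raise the weight
by $3$, and so does the differential of the $\ZZ/2$-graded complex $E$. Now
regard $E$ as a periodic complex, and add $3i$ to all weights of $E_i$.
Then the differential preserves the weight, and the identification
$E_i=E_{i+2}$ raises it by $6$.

In lemma~\ref{lift}, the module $C'$ is graded, so we can choose a graded
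resolution $G$. We replace $\phi$ by its component of weight zero, which is
again a chain map inducing the inclusion. Add $6N$ to the weights of the
summand $G[2N]$ of $L^{(N)}$. Then $\partial_0$ preserves the weight, and
$\partial_N$ raises it by $6N$. Finally, give all $y_i$ and $\xi_i$ the
weight $3$. Then $d_K$ preserves the weight and $\theta$ lowers it by $6$.
Hence $d_P$ preserves the weight.

Set $d:=3j+2e$. We map $\QQ[x,y]$ to $B$ by sending the $x_i$ to the
squares of the first $3j$ variables and the $y_i$ to the cubes of the other
ones. This respects the weights if each $u_i$ has weight $1$. It makes $B$
a free $\QQ[x,y]$-module of some finite rank $b$. So for
$Q:=P\ot_{\QQ[x,y]}B$ we have $\dim H_i(Q)=b\dim H_i(P)$ and
$Q\ot_B\QQ=\bar P$.

Place the elements of $Q$ of weight $w$ and homological degree $i$ in
cohomological degree $2w-i$. Then $Q$ is a DG-module over $B$, and its
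cohomology has Euler characteristic $bN\neq 0$. The homological degree
gives a finite filtration of $Q$ with free quotients. Hence
$Q\ot^L_B\QQ=\bar P$, and the cohomology of this complex has dimension
$\delta(P)\,2^d<\eps\,2^d$.
\qed

\end{document}
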